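\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qedbox}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf A Short Proof of the Optimality Conditions\\ for Several Groups of Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several groups of drivers, with different arrival costs, share a road on which
traffic obeys a scalar conservation law. Bressan and Huang proved that a schedule
of departures which minimizes the total cost produces no shocks, and that the
flow is explicitly determined by one constant for each group.

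We give a short proof of this theorem. The constants form a subgradient of the
minimum cost, which is a convex function of the sizes of the groups. All the
optimality conditions are then read off from one identity. The same identity
shows that they are also sufficient.
\end{abstract}

\section{Introduction}

In the Lighthill--Whitham--Richards model \cite{LW,R}, the density of cars on a
road solves a scalar conservation law. Suppose that every driver pays a penalty
for leaving early and another for arriving late, and that a planner chooses all
departure times so as to minimize the sum of these penalties. For identical
drivers, Bressan and Han \cite{BH} showed that the optimal solution is unique,
has no shocks, and can be written down explicitly. Bressan and Huang \cite{BHu}
treated $N$ groups with a common departure cost $\vp$ and different arrival costs
$\psi_1,\ldots,\psi_N$. In rough terms, their theorem provides constants
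$C_1,\ldots,C_N$ with two properties.
\begin{itemize}
\item[{\bf (I)}] Along a characteristic that carries traffic, the initial time $t$
and the terminal time $T$ are related by $\vp(t)+\min_k(\psi_k(T)-C_k)=0$.
\item[{\bf (II)}] The drivers who arrive at time $T$ belong to groups for which
this minimum is attained.
\end{itemize}

The proof in \cite{BHu}, the only one known to us, computes the marginal cost of
moving a few drivers from one departure time to another. This means
differentiating a weak solution with respect to its data. It calls for a
stability lemma for generalized characteristics, a first order expansion of the
arrival times at Lebesgue points, and a distinction between several
configurations. Shocks are excluded by a separate construction with compression
waves.

The argument given here needs none of these steps. It rests on two observations.
\begin{itemize}
\item The minimum cost is a convex function of the group sizes
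$G=(G_1,\ldots,G_N)$. If $C$ is a subgradient, an optimal schedule also minimizes
$J-C\cdot G$, where $J$ is the total cost and the sizes are now free.
\item Up to a constant, $J-C\cdot G$ is a sum of three nonnegative integrals.
One explicit schedule makes all three vanish. Hence they vanish for the optimal
schedule too, and this gives (I), (II) and the absence of shocks.
\end{itemize}
Apart from elementary integration theory, we use only the Lax formula and the
existence of subgradients of a convex function on $\R^N$.

The ingredients have precedents. The formulation through the Lax formula and
the labeling of drivers follow \cite{BH,BHu}; see also the recent study of Nash
equilibria in \cite{BHM}. The fact that the Lax formula leads to convex
constraints was exploited by Claudel and Bayen \cite{CB}, and on networks in
\cite{LCPW}. Allowing cars to be held back is a familiar relaxation in linear
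programming models of traffic \cite{Z}. Duality has been applied to the choice of
departure times for a bottleneck with several groups of users \cite{AWIH}, and
for networks with fixed capacities and transit times \cite{FO}. Finally,
$\min_k(\psi_k-C_k)$ is a $c$-transform in the sense of optimal transport
\cite[Chapter~5]{V}. What we add is the application of these ideas to the problem
in \cite{BHu}, by means of Lemmas~\ref{l:mult} and~\ref{l:id}.

Section~\ref{s:2} describes the model and states the theorem, which is proved in
Section~\ref{s:3}. In Section~\ref{s:4} we observe that the conditions are
sufficient as well.

\section{Optimal solutions on a single road}\label{s:2}

\subsection{The model.}
The density of cars satisfies $\rho_t+f(\rho)_x=0$ for $x\in[0,L]$. The
hypotheses are those of \cite{BHu}.
\begin{itemize}
\item[{\bf (A1)}] $f\in\mathcal C^2$, $\;f''<0$, and $f(0)=f(\rho_{jam})=0$.
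\item[{\bf (A2)}] $\vp'<0$ and, for $i=1,\ldots,N$, one has $\psi_i>0$,
$\psi_i'>0$, and $\vp(t)+\psi_i(t)\to+\infty$ as $|t|\to\infty$.
\end{itemize}
Let $M\doteq\max f$, and let $g$ be the inverse of the increasing branch of $f$.
It is continuous and strictly convex on $[0,M]$, with $g(0)=0$, $g'(0)>0$ and
$g'(M-)=+\infty$. The flux $u=f(\rho)$ solves $u_x+g(u)_t=0$. Set
\begin{equation}\label{gstar}
g^*(p)\doteq\max_{0\le u\le M}\{pu-g(u)\},\qquad\quad
\gamma(p)\doteq\begin{cases}(g')^{-1}(p)&\text{if } p\ge g'(0),\\
0&\text{otherwise.}\end{cases}
\end{equation}
Then $\gamma:\R\to[0,M[$ is continuous and nondecreasing, $(g^*)'=\gamma$, and
$g^*(p)=0$ for $p\le g'(0)$. We abbreviate $h(s)\doteq Lg^*(s/L)$.

A {\bf schedule} is an $N$-tuple $P=(\bar u_1,\ldots,\bar u_N)$ of nonnegative
integrable departure rates, whose sum $\bar u$ is at most $M$. We write
\[
G_i(P)\doteq\int\bar u_i\,dt,\qquad \kappa\doteq\int\bar u\,dt,\qquad
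\ov U(t)\doteq\int_{-\infty}^t\bar u(s)\,ds .
\]
The entropy solution with $u(\cdot,0)=\bar u$ is $u=U_t$, where $U$ is given by
the Lax formula \cite{E,Lax}
\begin{equation}\label{lax}
U(t,x)=\min_{\tau\in\R}\Big\{\ov U(\tau)+x\,g^*\Big(\frac{t-\tau}{x}\Big)\Big\},
\qquad 0<x\le L.
\end{equation}
(In \cite{BHu} one sets $g^*(p)=+\infty$ for $p<g'(0)$. This gives the same
minimum, because $\ov U$ is nondecreasing.) The substitution $\tau=t-s$ shows that
$U(\cdot,x)$ is nondecreasing and Lipschitz. At any point where it is
differentiable,
\begin{equation}\label{lax2}
u(t,x)=\gamma\Big(\frac{t-\tau}{x}\Big)\qquad
\text{for every minimizer $\tau$ in \eqref{lax}},
\end{equation}
since the expression in braces, as a function of $t$, touches $U(\cdot,x)$ from
above. Moreover, if $\ell$ is so large that $h(\ell)\ge\kappa$, then \eqref{lax}
gives
\begin{equation}\label{sand}
\ov U(t-\ell)\le U(t,L)\le\ov U(t).
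\end{equation}
Thus $u(\cdot,L)$ has integral $\kappa$, and has compact support if $\bar u$ does.

Drivers are labeled by their rank $\xi\in\,]0,\kappa[\,$. To pass between ranks
and times, we use a standard fact. If $w\ge0$ has integral $\kappa$, and
\[
W(t)\doteq\int_{-\infty}^t w(s)\,ds,\qquad
\sigma(\xi)\doteq\min\{t\,;\ W(t)\ge\xi\},
\]
then, for every Borel function $F$ which is bounded or nonnegative,
\begin{equation}\label{cv}
\sigma(\xi)\le t\iff\xi\le W(t),\qquad\quad
\int_0^\kappa F(\xi,\sigma(\xi))\,d\xi=\int F(W(t),t)\,w(t)\,dt .
\end{equation}
The functions $\sigma$ obtained from $w=\bar u$ and from $w=u(\cdot,L)$ are the
departure time $\tau^d(\xi)$ and the arrival time $\tau^a(\xi)$. By \eqref{sand},
$\tau^d\le\tau^a$.

Among the drivers of rank $\xi$, the $i$-th group makes up the fraction
$\Theta_i(\xi)\doteq(\bar u_i/\bar u)(\tau^d(\xi))$. Since cars do not overtake,
the flux of this group is $u_i\doteq\Theta_i(U)\,u$. Conversely, one can specify
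a schedule by giving $\bar u$ together with any Borel functions $\Theta_i\ge0$ whose
sum is $1$, and setting $\bar u_i=\Theta_i(\ov U)\,\bar u$. By \eqref{cv},
$G_i(P)=\int_0^\kappa\Theta_i\,d\xi=\int u_i(t,L)\,dt$.

Adding up the costs of all drivers, we obtain
\begin{equation}\label{J}
J(P)\doteq\sum_{i=1}^N\int_0^\kappa\Theta_i(\xi)
\Big[\vp(\tau^d(\xi))+\psi_i(\tau^a(\xi))\Big]\,d\xi .
\end{equation}
The bracket is at least $\min(\vp+\psi_i)$, so $J(P)\in\,]-\infty,+\infty]$ is
well defined. By \eqref{cv},
\begin{equation}\label{J2}
J(P)=\int\vp(t)\,\bar u(t)\,dt+\sum_{i=1}^N\int\psi_i(t)\,u_i(t,L)\,dt
\end{equation}
whenever these integrals converge absolutely, and in particular when $P$ has compact
support. The planner's problem is the following.
\begin{itemize}
\item[{\bf (OP)}] Given $G=(G_1,\ldots,G_N)$ with all $G_i>0$, minimize $J(P)$
among the schedules with $G(P)=G$.
\end{itemize}

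\subsection{Optimality conditions.}
For $C=(C_1,\ldots,C_N)\in\R^N$, consider the continuous, strictly increasing function
\begin{equation}\label{psi}
\psi(t)\doteq\min_k\,(\psi_k(t)-C_k).
\end{equation}
For each $t$ there is at most one time $T(t)$ such that
\begin{equation}\label{T}
\vp(t)+\psi(T(t))=0 .
\end{equation}
There is none when $t$ is very negative, because $\psi$ is bounded below while
$\vp(-\infty)=+\infty$. We state \cite[Theorem~3.1]{BHu} with this case made
explicit. As usual, functions are identified when they agree a.e., and $\Supp$
denotes the essential support.

\begin{theorem}[Bressan--Huang]\label{t:1}
Assume {\rm (A1)--(A2)}, and let $P$ be an optimal schedule for {\rm (OP)}. Then the
solution $u$ is continuous on $\R\times[0,L]$, and hence has no shocks.
Furthermore, for some $C\in\R^N$ the following holds.
\begin{itemize}
\item[(i)] If $T(t)$ exists, then on the whole segment joining $(t,0)$ to
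$(T(t),L)$ one has
\begin{equation}\label{uc}
u=\gamma\Big(\frac{T(t)-t}{L}\Big).
\end{equation}
In particular, $u=0$ on this segment when $T(t)-t<Lg'(0)$. If $T(t)$ does not
exist, then $u(t,0)=0$.
\item[(ii)] For every $i$, one has
$\;\Supp\,u_i(\cdot,L)\subseteq\{s\,;\ \psi_i(s)-C_i=\psi(s)\}$.
\end{itemize}
\end{theorem}

\section{Proof of the optimality conditions}\label{s:3}

The first lemma produces the constants, and removes the constraint on the sizes
of the groups.

\begin{lemma}\label{l:mult}
If $P$ is optimal for {\rm (OP)}, there exists $C\in\R^N$ such that
\begin{equation}\label{mult}
J(P)-C\cdot G\;\le\;J(P')-C\cdot G(P')
\end{equation}
for every schedule $P'$ with compact support.
\end{lemma}

\noindent{\bf Proof. 1.} For $z\in[0,+\infty[^N$, let $V(z)$ be the infimum of $J$
over the compactly supported schedules with sizes $z$. Such schedules exist, and their
costs are finite and at least $\sum_i z_i\min(\vp+\psi_i)$. Hence $V(z)$ is finite. We claim
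that $V$ is convex.

Let $P^0,P^1$ be compactly supported schedules, and let $\lambda\in[0,1]$. Average
their total departure rates and their arrival rates:
\[
\bar u\doteq(1-\lambda)\bar u^0+\lambda\bar u^1,\qquad
w_i\doteq(1-\lambda)u_i^0(\cdot,L)+\lambda u_i^1(\cdot,L),\qquad
w\doteq\sum_i w_i .
\]
The functions $\bar u$ and $w$ have the same integral $\kappa$. Let $W,\sigma$ be
as in \eqref{cv}, and let $U,\tau^a$ be generated by $\bar u$. The Lax formulas for
$P^0$ and $P^1$ give $W(t)\le\ov U(\tau)+h(t-\tau)$ for all $t,\tau$. Therefore
$W\le U(\cdot,L)$, and so $\tau^a\le\sigma$. In other words, the true arrivals occur no
later than the averaged ones.

Now complete $\bar u$ to a schedule $P^\lambda$ by choosing
$\Theta_i(\xi)\doteq(w_i/w)(\sigma(\xi))$, which is defined for a.e.~$\xi$. By
\eqref{cv} and the monotonicity of $\psi_i$,
\[
\int_0^\kappa\Theta_i\,d\xi=\int w_i\,dt,\qquad\quad
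\int_0^\kappa\Theta_i\,\psi_i(\tau^a)\,d\xi\le
\int_0^\kappa\Theta_i\,\psi_i(\sigma)\,d\xi=\int\psi_i\,w_i\,dt .
\]
The departure cost in \eqref{J2} is linear in $\bar u$. Consequently
\[
G(P^\lambda)=(1-\lambda)G(P^0)+\lambda G(P^1),\qquad
J(P^\lambda)\le(1-\lambda)J(P^0)+\lambda J(P^1),
\]
which proves the claim.

\medskip
\noindent{\bf 2.} Since $G$ is an interior point of its domain, the convex function
$V$ has a subgradient there \cite[Theorem~23.4]{Ro}. This is a vector $C$ such that
$V(G)-C\cdot G\le V(z)-C\cdot z$ for all $z$. Taking $z=G(P')$, and using
$J(P)\le V(G)$ and $V(z)\le J(P')$, we obtain \eqref{mult}.
\qedbox

In the next two lemmas $C\in\R^N$ is arbitrary, and $\psi$ is given by
\eqref{psi}. It is convenient to replace $T$ by a map defined on the whole line.
By (A2) we have $\psi(+\infty)=+\infty$, so we can set
\begin{equation}\label{S}
\Phi(t)\doteq\max\{\psi(t),-\vp(t)\},\qquad
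S(t)\doteq\psi^{-1}(\Phi(t)),\qquad
p(t)\doteq\frac{S(t)-t}{L}\,.
\end{equation}
Both $\Phi$ and $S$ are continuous and strictly increasing, and
\begin{equation}\label{ST}
S(t)=T(t)\ \text{ if $T(t)$ exists and $T(t)\ge t$,}\qquad
S(t)=t\ \text{ otherwise.}
\end{equation}
For $|t|$ large, (A2) gives $\vp(t)+\psi(t)>0$ and hence $S(t)=t$. It follows that
$(t,x)\mapsto(t+xp(t),x)$ is a homeomorphism of $\R\times[0,L]$. Indeed, it is
continuous, it is the identity outside a compact set, and
$t+xp(t)=(1-\frac xL)\,t+\frac xL\,S(t)$ is strictly increasing in $t$. In particular,
the strip is covered by the disjoint segments $\Sigma_t$ joining $(t,0)$ to $(S(t),L)$.

For any schedule, \eqref{lax} shows that the continuous function
\begin{equation}\label{D}
D(t)\doteq\ov U(t)+h(S(t)-t)-U(S(t),L)
\end{equation}
is nonnegative. The case of equality is the classical method of characteristics.

\begin{lemma}\label{l:char}
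One has $D\equiv0$ if and only if $\bar u(t)=\gamma(p(t))$ for a.e.~$t$. In this
case $u$ is continuous on $\R\times[0,L]$, and $u=\gamma(p(t))$ on each segment $\Sigma_t$.
\end{lemma}

\noindent{\bf Proof.} If $D(t)=0$, the function
$\tau\mapsto\ov U(\tau)+h(S(t)-\tau)$ has a minimum at $\tau=t$. If $\ov U$ is
differentiable at $t$, this forces $\ov U{}'(t)=h'(S(t)-t)=\gamma(p(t))$.

Conversely, assume $\bar u=\gamma(p)$. Fix $x\in\,]0,L]$ and $t\in\R$, and write
$y(\tau)\doteq\tau+xp(\tau)$. Then
\[
\frac{d}{d\tau}\Big[\ov U(\tau)+x\,g^*\Big(\frac{y(t)-\tau}{x}\Big)\Big]
=\gamma\Big(\frac{y(\tau)-\tau}{x}\Big)-\gamma\Big(\frac{y(t)-\tau}{x}\Big).
\]
Since $y$ and $\gamma$ are nondecreasing, this is $\le0$ for $\tau<t$ and $\ge0$ for
$\tau>t$. Thus $\tau=t$ is a minimizer in the Lax formula for $U(y(t),x)$.
For $x=L$ this says that $D(t)=0$. By \eqref{lax2}, for each $x$ the function
$u(\cdot,x)$ agrees a.e.\ with the function which equals $\gamma(p(t))$ on $\Sigma_t$.
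The latter is continuous on the strip, because $(t,x)\mapsto(t+xp(t),x)$ is a homeomorphism.
\qedbox

We come to the main identity. Below, $d\Phi$ is the Stieltjes measure of $\Phi$. The constant
\[
m\doteq-\int h(S(t)-t)\,d\Phi(t)
\]
does not depend on the schedule. It is finite because $h(0)=0$.

\begin{lemma}\label{l:id}
Every schedule $P$ satisfies
\begin{equation}\label{id}
J(P)-C\cdot G(P)-m=\sum_{i=1}^N\int(\psi_i-C_i-\psi)\,u_i(t,L)\,dt
+\int(\vp+\Phi)\,\bar u\,dt+\int D\,d\Phi .
\end{equation}
The three terms on the right hand side are nonnegative (possibly infinite).
\end{lemma}

\noindent{\bf Proof.} Nonnegativity follows from \eqref{psi}, \eqref{S} and
\eqref{D}. By \eqref{J}, the quantity $J(P)-C\cdot G(P)$ is the integral over
$\xi\in\,]0,\kappa[$ of
\[
\sum_i\Theta_i\,\big[\psi_i(\tau^a)-C_i-\psi(\tau^a)\big]
+\big[\vp(\tau^d)+\Phi(\tau^d)\big]+\big[\psi(\tau^a)-\Phi(\tau^d)\big].
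\]
By \eqref{cv}, the first two summands give the first two terms in \eqref{id}. Since
$\psi=\Phi\circ S^{-1}$, the last summand is
\[
\Phi(S^{-1}(\tau^a))-\Phi(\tau^d)
=\int\Big(\one_{\{\tau^d\le t\}}-\one_{\{\tau^a\le S(t)\}}\Big)\,d\Phi(t).
\]
This integrand is bounded. Outside a fixed bounded interval it is also
nonnegative, because there $S(t)=t$, while $\tau^d\le\tau^a$. Its negative part is
therefore integrable with respect to $d\xi\,d\Phi(t)$, and we may exchange the order
of integration. Using the equivalence in \eqref{cv}, we find
\[
\int_0^\kappa\big[\psi(\tau^a)-\Phi(\tau^d)\big]\,d\xi
=\int\big[\ov U(t)-U(S(t),L)\big]\,d\Phi(t)=m+\int D\,d\Phi .
\]
This proves \eqref{id}.
\qedbox

\subsection{Proof of Theorem \ref{t:1}.}
Let $P$ be optimal, and take $C$ from Lemma~\ref{l:mult}.

\medskip
\noindent{\bf 1.} Define a compactly supported schedule $P^*$ as follows. Its total
departure rate is $\gamma(p(t))$. This determines the arrival times, and we
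assign the driver arriving at time $s$ to the first group $i$ such that
$\psi_i(s)-C_i=\psi(s)$.

For $P^*$, the first term in \eqref{id} vanishes by this assignment. The second
vanishes because $\gamma(p(t))>0$ implies $S(t)>t$, hence $\Phi(t)=-\vp(t)$. The
third vanishes by Lemma~\ref{l:char}. Thus \eqref{mult} gives
\[
J(P)-C\cdot G\;\le\;J(P^*)-C\cdot G(P^*)\;=\;m .
\]

\noindent{\bf 2.} It follows that the three terms in \eqref{id} vanish for $P$ as
well. The first one shows that $u_i(\cdot,L)=0$ a.e.\ outside the closed set where
$\psi_i-C_i=\psi$. This is (ii). The third one gives $D\equiv0$, since $D$ is continuous
and nonnegative and $\Phi$ is strictly increasing. By Lemma~\ref{l:char}, $u$ is
continuous and equals $\gamma(p(t))$ on $\Sigma_t$.

\medskip
\noindent{\bf 3.} In view of \eqref{ST}, this proves (i) when $T(t)\ge t$ and when
$T(t)$ does not exist. Suppose finally that $T(t)<t$, and that $u>0$ at some point of the
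segment joining $(t,0)$ to $(T(t),L)$. This point lies on some $\Sigma_\tau$ with
$p(\tau)>0$, so that $T(\tau)=S(\tau)>\tau$ and $\tau\ne t$. But
$T=\psi^{-1}\circ(-\vp)$ is strictly increasing on its domain, so the two segments cannot
meet. Hence $u=0$ on the whole segment, in agreement with \eqref{uc}.
\qedbox

\section{Sufficiency of the conditions}\label{s:4}

The algorithm in \cite[Section~5]{BHu} searches for constants $C_i$ such that the
schedule described by (i)--(ii) has the prescribed sizes. There, its output is shown to be
optimal provided that these constants are unique. The identity \eqref{id} makes this proviso
unnecessary.

\begin{corollary}
Assume {\rm (A1)--(A2)}. Let $P$ be a schedule with $G(P)=G$ which satisfies
{\rm (i)--(ii)} in Theorem~\ref{t:1} for some $C\in\R^N$. Then $P$ is optimal for {\rm (OP)},
and every optimal schedule has the same total departure rate as $P$.
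\end{corollary}

\noindent{\bf Proof.} By (i) and \eqref{ST}, $\bar u=\gamma(p)$. As in Step~1 above, the
second and third terms in \eqref{id} vanish, while the first vanishes by (ii).
Therefore $J(P)=C\cdot G+m$. For any schedule $P'$ with sizes $G$, Lemma~\ref{l:id} gives
$J(P')\ge C\cdot G+m$. If equality holds, then $D\equiv0$ for $P'$, and its total departure
rate is $\gamma(p)$ by Lemma~\ref{l:char}.
\qedbox

\begin{thebibliography}{99}

\bibitem{AWIH} T.~Akamatsu, K.~Wada, T.~Iryo and S.~Hayashi,
A new look at departure time choice equilibrium models with heterogeneous users,
{\it Transportation Res. Part B} {\bf 148} (2021), 152--182.

\bibitem{BH} A.~Bressan and K.~Han,
Optima and equilibria for a model of traffic flow,
{\it SIAM J. Math. Anal.} {\bf 43} (2011), 2384--2417.

\bibitem{BHM} A.~Bressan, D.~L.~Harmon and E.~Marconi,
On the Nash equilibrium for a model of traffic flow, arXiv:2610.35772 (2026).

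\bibitem{BHu} A.~Bressan and Y.~Huang,
Globally optimal departure rates for several groups of drivers,
arXiv:1901.05576 (2019).

\bibitem{CB} C.~G.~Claudel and A.~M.~Bayen,
Convex formulations of data assimilation problems for a class of Hamilton--Jacobi
equations, {\it SIAM J. Control Optim.} {\bf 49} (2011), 383--402.

\bibitem{E} L.~C.~Evans, {\it Partial Differential Equations}, second edition,
American Mathematical Society, Providence, 2010.

\bibitem{FO} D.~Frascaria and N.~Olver,
Algorithms for flows over time with scheduling costs, arXiv:1912.00082 (2019).

\bibitem{Lax} P.~D.~Lax, Hyperbolic systems of conservation laws II,
{\it Comm. Pure Appl. Math.} {\bf 10} (1957), 537--566.

\bibitem{LCPW} Y.~Li, C.~G.~Claudel, B.~Piccoli and D.~B.~Work,
A convex formulation of traffic dynamics on transportation networks,
arXiv:1702.03908 (2017).

\bibitem{LW} M.~J.~Lighthill and G.~B.~Whitham,
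On kinematic waves. II. A theory of traffic flow on long crowded roads,
{\it Proc. Roy. Soc. London Ser. A} {\bf 229} (1955), 317--345.

\bibitem{R} P.~I.~Richards, Shock waves on the highway,
{\it Oper. Res.} {\bf 4} (1956), 42--51.

\bibitem{Ro} R.~T.~Rockafellar, {\it Convex Analysis},
Princeton University Press, 1970.

\bibitem{V} C.~Villani, {\it Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{Z} A.~K.~Ziliaskopoulos,
A linear programming model for the single destination system optimum dynamic
traffic assignment problem, {\it Transportation Sci.} {\bf 34} (2000), 37--49.

\end{thebibliography}
\end{document}
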